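\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\title{A Capacity Dichotomy for Pressure-Driven Hydrogen Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether $n$ demand cylinders can be filled by pressure-driven transfers from a fixed number of supply cylinders.
For three equal supplies, Sato, Wu and Yagiura excluded $2^{o(n\log n)}$-time algorithms under the exponential time hypothesis (ETH).
Their proof uses varying demand capacities, and they asked whether unit capacities allow a single-exponential algorithm.
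ETH has since been refuted, so their bound also needs a new foundation.

We answer their question negatively, unless \textsc{Subset Sum} has a subexponential algorithm, and we classify all capacities.
Except for one supply or two equal supplies, every fixed choice of supply capacities and of a common demand capacity admits no $2^{o(n\log\log n)}$-time algorithm under this assumption.
In the same cases, 3SAT with $N$ clauses reduces to instances with $O(N/\log N)$ demands, so the earlier reduction needs no varying capacities.
With arbitrary demand capacities, \textsc{Subset Sum} gives the exponent $n\sqrt{\log n}$, and the permuted kernel problem gives the optimal exponent $n\log n$, already for two unequal supplies.
Unconditionally, fixed capacities admit an $n^{n/2+o(n)}$-time algorithm, and the majorization frontier can have $(n/2)!$ states with unit capacities.
\end{abstract}

\section{Introduction}
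In pressure-driven hydrogen charging, a bank of supply cylinders fills demand cylinders one at a time, and gas moves only toward lower pressure.
Sato, Wu and Yagiura~\cite{swy} formalized the feasibility question as the \emph{target hydrogen charging problem} (THCP).
Let $m$ be the number of supplies, $n$ the number of demands, and $L$ the input length.
They gave a polynomial algorithm for one supply and a $2^n\poly(L)$-time algorithm for two supplies of equal capacity.
For three equal supplies, they reduced sparse 3SAT with $N$ variables to instances with $O(N/\log N)$ demands, and concluded that ETH excludes $2^{o(n\log n)}\poly(L)$ time~\cite[Theorem~18]{swy}.
That reduction stores data in the demand capacities.
They asked whether three equal supplies admit a single-exponential algorithm when all demand capacities are one.

ETH has since been refuted~\cite{eth}: 3SAT with $N$ clauses is decidable in $2^{O(N/\sqrt{\log N})}$ time (see~\cite[Theorem~2.2]{kkn}).
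An ETH lower bound therefore no longer excludes any algorithm.
Our proofs do not use the refutation, but because of it we state our reductions unconditionally and draw lower bounds from two other hypotheses.
\begin{description}
\item[SSH.] \textsc{Subset Sum} with $N$ items has no $2^{o(N)}\poly(L)$-time algorithm, even a randomized one.
\item[PKH.] For some constant $c$, the permuted kernel problem~\cite{shamir} in dimension $k$ over prime fields of size at most $k^c$ has no $2^{o(k\log k)}$-time algorithm.
\end{description}
The \emph{permuted kernel problem} (PKP) asks, given a matrix $A$ and vectors $v,b$ over $\F_q$, whether some rearrangement $v_\pi$ of the $k$ entries of $v$ satisfies $Av_\pi=b$.
Both problems impose dense linear constraints, which the sparse-constraint algorithm cited above does not cover.
We know of no refutation of either hypothesis.
In particular, the recent improvement for \textsc{Subset Sum}~\cite{ss49} takes $O(2^{0.49N})$ time.

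\paragraph*{Our results.}
Call supply capacities $v_1,\dots,v_m$ \emph{hard} if $m\ge3$, or if $m=2$ and $v_1\ne v_2$.
These are exactly the cases not covered by the first two algorithms of~\cite{swy}.

Fix any hard supply capacities and any common demand capacity.
Under SSH, THCP then has no $2^{o(n\log\log n)}\poly(L)$-time algorithm.
This answers the question of~\cite{swy} and determines, under SSH, which fixed capacities admit single-exponential algorithms.
We also reduce 3SAT with $N$ clauses to such instances with $O(N/\log N)$ demands.
Thus the statement of~\cite[Theorem~18]{swy} holds with all capacities equal to one, and also with two unequal supplies.
This reduction keeps its force without ETH: a $2^{o(n\sqrt{\log n})}\poly(L)$-time algorithm would improve the 3SAT bound above.

With arbitrary demand capacities and any hard supply capacities, SSH excludes $2^{o(n\sqrt{\log n})}\poly(L)$ time, and PKH excludes $2^{o(n\log n)}\poly(L)$ time.
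The latter bound is tight in the exponent.
For a common demand capacity our bounds are not tight: under SSH, the exponent lies between $n\log\log n$ and $n\log n$.
Table~\ref{tab:results} collects the bounds.

\begin{table}[ht]
\centering\small
\caption{Running times for fixed supply capacities, up to $\poly(L)$ factors. All lower bounds are from Theorem~\ref{thm:main}.}
\label{tab:results}
\begin{tabularx}{\linewidth}{@{}lllX@{}}
\toprule
Supplies & Demand capacities & Upper bound & Lower bound\\
\midrule
One & arbitrary & polynomial~\cite{swy} & \\
Two equal & arbitrary & $2^n$~\cite{swy} & \\
Hard & one fixed value & $n^{n/2+o(n)}$ (Thm.~\ref{thm:alg}) & No $2^{o(n\log\log n)}$ (SSH)\\
Hard & arbitrary & $2^{O(n\log n)}$ (enumeration) & No $2^{o(n\sqrt{\log n})}$ (SSH)\newline No $2^{o(n\log n)}$ (PKH)\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph*{Related work.}
The closest work is~\cite{swy}.
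From it we take the use of label, clock and probe demands, the idea of preserving a linear form in two pressures while a weighted sum accumulates in one of them, and the enumeration and tagging of label values.
Its order-forcing argument relies on very small demand capacities, so ours is different.
Kubo, Makino and Sakamoto~\cite{kms} proved strong NP-hardness of ordering linear functions so that their composition is close to a target.
We use the exact version of that problem for two supplies.
Lower bounds of the form $2^{\Omega(n\log n)}$ were developed under ETH by Lokshtanov, Marx and Saurabh~\cite{lms}.

\section{Model and Basic Properties}
\subsection{Transfers and Schedules}
Supply $i$ has capacity $v_i>0$ and a nonnegative initial pressure.
A demand has a positive capacity and is written $(b,q)$, where $0\le b\le q$ are its initial and target pressures.
All data are rational.
The \emph{gas} in a cylinder is its capacity times its pressure.
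A transfer connects a supply to a demand of lower pressure and conserves gas.
It ends when the pressures agree or the demand reaches its target, whichever happens first.
A demand must be completed before the next one is started.
THCP asks whether all demands can be completed.

Supply pressures never increase, and a demand uses each supply at most once.
After a transfer, the supply pressure is at least the demand pressure.
In particular, the supply that completes a demand is left at or above its target.
Enumerating all orders decides THCP in $n!\,(m!)^n\poly(L)$ time.

Scaling all capacities, or scaling or translating all pressures, preserves feasibility.
Hence the pressures in our instances can be made positive integers.
Supplies at pressure $0$ are never used.
It therefore suffices to treat two unequal supplies and three equal supplies.

\subsection{Cascade Filling}
Suppose the supplies have equal capacity and are indexed by non-decreasing initial pressure.
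\emph{Cascade filling} scans them by index and skips those whose pressure does not exceed that of the demand.
A \emph{word} is an ordering of demands, executed by cascade filling.

\begin{lemma}[{\cite[Lemma~6 and Theorem~10]{swy}}]\label{lem:cascade}
With equal supply capacities, cascade filling keeps the supply pressures sorted, and an instance is feasible if and only if some word of all its demands succeeds.
\end{lemma}

\begin{lemma}\label{lem:delete}
Deleting demands from a successful word leaves a successful word.
\end{lemma}
\begin{proof}
Let the supplies have capacity $1$.
Scanning a supply at pressure $p$ for a demand with capacity $u$, current pressure $b$ and target $q$ leaves them at
\[
\min\{p,\max\{e,\,p-u(q-b)\}\}\quad\text{and}\quad\min\{q,\max\{b,e\}\},\qquad e=\frac{p+ub}{1+u}.
\]
Both values are non-decreasing in $p$ and $b$.
By induction, no supply pressure is lower after the deletion.
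\end{proof}

\subsection{Three Arithmetic Problems}
Each problem below asks for a permutation $\pi\in S_k$, given a rational target $T\ge0$.
\begin{itemize}
\item \textsc{Exact Permutation Sum} (EPS)~\cite{swy}. Given positive integers $U_1<\dots<U_k$ and $V_1,\dots,V_k$, require $\sum_iU_iV_{\pi(i)}=T$, where $T$ is an integer.
\item \textsc{Geometric Permutation Sum} (GPS$_\beta$), for a fixed rational $\beta>1$. Given integers $V_1,\dots,V_k\ge0$, require $\sum_i\beta^{i-1}V_{\pi(i)}=T$.
\item \textsc{Exact Composition} (EC). Given maps $\varphi_j(x)=\gamma_jx+c_j$ with rationals $0<\gamma_j<1$ and $c_j\ge0$, require $\varphi_{\pi(k)}\circ\dots\circ\varphi_{\pi(1)}(0)=T$.
\end{itemize}
After rescaling $T$, GPS$_\beta$ is a case of EC in which all slopes are $1/\beta$.

\begin{lemma}[{\cite[Lemma~17]{swy}}]\label{lem:eps-three}
EPS reduces in polynomial time to THCP with three unit-capacity supplies and $3k+1$ demands of positive rational capacities.
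\end{lemma}

Lemmas~\ref{lem:cascade} and~\ref{lem:eps-three} do not depend on ETH.
Logarithms have base two unless indicated.
We use the following consequence of the rational root theorem.

\begin{lemma}\label{lem:root}
Let $a,c$ be coprime positive integers.
If $\sum_i\delta_i(a/c)^i=0$ for finitely many integers $\delta_i$ with $|\delta_i|<a$, then all $\delta_i$ vanish.
\end{lemma}
\begin{proof}
The nonzero coefficient of lowest index would be divisible by $a$.
\end{proof}

\section{Two Supply Cylinders of Unequal Capacities}
With two equal supplies, a larger pressure difference is always preferable~\cite{swy}.
With unequal supplies, we can bound the pressure of the smaller one from both sides and so test an equality.

\begin{theorem}\label{thm:two}
Fix $v_1<v_2$.
EC reduces in polynomial time to THCP with these supply capacities and $k+O(1)$ demands.
Map $j$ yields a demand of capacity $u_j=v_1(1-\gamma_j)/\gamma_j$, and all other demands have capacity $1$.
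In particular, GPS$_{1+1/v_1}$ reduces to instances with unit demand capacities.
\end{theorem}

\begin{proof}
Fix an integer $f$ with $(v_2/v_1)(f-2)\ge f+v_2+1$, and then a sufficiently large constant $H$.
Put $h=H-f-v_2$ and $\Pi=\prod_j\gamma_j$.
Choose a rational $\eps>0$ of polynomial bit length such that, for all $j$,
\[
b_j:=H+\frac{\eps c_j}{1-\gamma_j}<H+\Pi,\qquad
\theta:=H+\Pi+\eps T<H+\frac{\Pi}{\gamma_j}\le H+1 .
\]
Let
\[
M=v_1\theta+v_2(H+2-f),\qquad q_G=\frac{M+v_1v_2\theta}{(1+v_1)(1+v_2)}.
\]
The demands are the \emph{labels} $(b_j,H+2)$ of capacity $u_j$, $f$ \emph{fillers} $(h,H-f)$, and a \emph{probe} $G=(0,q_G)$.
Supply~1 starts at $H+1$.
Supply~2 starts at the pressure for which the total supply gas, minus the requirements of all labels, is $v_1\theta+v_2(H+2)$.
This pressure exceeds $H+1$.
A filler requires gas $v_2$, so the supply gas after all labels and fillers is $M$.

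Write $p_1,p_2$ for the current supply pressures.
Equilibrating label $j$ with supply~1 acts as
\begin{equation}\label{eq:label2}
p_1-H\longmapsto\gamma_j(p_1-H)+\eps c_j .
\end{equation}
Put $\kappa_i=v_i/(1+v_i)$ and $\kappa=1-(1-\kappa_1)(1-\kappa_2)$.
Then $\kappa>\kappa_2>\kappa_1$ and $q_G=\kappa H+O(1)$.
Here and below, $O(1)$ depends on neither $H$ nor the input.
If the supply gas is $M$, and $G$ equilibrates with one supply and then with the other supply $i$, it reaches
\begin{equation}\label{eq:probe2}
\frac{M+v_1v_2p_i}{(1+v_1)(1+v_2)} .
\end{equation}
This is at least $q_G$ exactly when $p_i\ge\theta$.

\emph{Completeness.}
Fill the labels in the order of a solution, each from supply~1 and then from supply~2.
The first transfer is legal because $p_1\ge H+\Pi>b_j$.
By~\eqref{eq:label2}, supply~1 ends at $\theta$.
The remaining requirements of the labels bring supply~2 down to exactly $H+2$, so every label is completed.
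Fill the fillers from supply~2, which leaves it at $H+2-f$.
Finally, fill $G$ from supply~2 and then from supply~1.
This succeeds by~\eqref{eq:probe2}.

\emph{Soundness.}
Take a feasible schedule.
A transfer to a label or filler leaves its supply above $h$.
Suppose $G$ is not last.
Then the supply completing the last demand ends above $h$, and the other supply $i$ ends at $\kappa_ih$ or more.
Since $v_i\kappa_i=v_i-\kappa_i$, the final gas is at least $(v_1+v_2-\kappa_2)h$.
But it equals $M-q_G=(v_1+v_2-\kappa)H+O(1)$, a contradiction for large $H$.
So $G$ is last.

Just before $G$, both pressures are at least $h$ and the gas is $M$, so both are $H+O(1)$.
One supply alone raises $G$ to at most $\kappa_2H+O(1)<q_G$.
Hence~\eqref{eq:probe2} gives $p_1\ge\theta$ or $p_2\ge\theta$.
The second case would give $p_1<H+1-(v_2/v_1)(f-2)\le h$.
Thus $\theta\le p_1\le H+1$, and consequently $p_2>H+1-f$.

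Both supplies therefore stay above the filler target until $G$, so each filler is completed by a single transfer.
Supply~1 would lose pressure $v_2/v_1>1$ in such a transfer and fall below $\theta$.
Hence only labels change $p_1$ before $G$.
Every label is completed by supply~2, since $p_1\le H+1$.
After the last label, $p_2\ge H+2$ and the gas is at most $v_1\theta+v_2(H+2)$, so $p_1\le\theta$.
We conclude that $p_1=\theta$ just before $G$.
If some label $j$ did not use supply~1, then~\eqref{eq:label2} would give $p_1\ge H+\Pi/\gamma_j>\theta$.
So all labels use it, and their order solves the EC instance.
\end{proof}

\begin{lemma}\label{lem:eps-ec}
EPS reduces in polynomial time to EC with $2k$ maps.
\end{lemma}
\begin{proof}
Put $U_{k+1}=U_k+1$, and choose a rational $\gamma$ with $\max_iU_i/U_{i+1}<\gamma<1$.
Take label maps $\gamma x+V_j$ and slot maps $\lambda_ix+\Omega^i$, where $\lambda_i=U_i/(\gamma U_{i+1})$ and $1\le i\le k$.
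Any composition has value $P_0+\sum_iP_i\Omega^i$.
Here $P_0$ is the contribution of the labels, and $P_i$ is the product of the slopes applied after slot $i$.
The order ``label $\pi(1)$, slot $1$, \dots, label $\pi(k)$, slot $k$'' gives
\[
P_0=\frac{\sum_iU_iV_{\pi(i)}}{\gamma U_{k+1}},\qquad P_i=\frac{U_{i+1}}{U_{k+1}} .
\]
Define the EC target by these values, with $T$ in place of the sum.
Over all orders, the $P_i$ have a common denominator and an upper bound of polynomial bit length.
By Lemma~\ref{lem:root}, a large integer $\Omega$ of polynomial bit length makes the target determine every $P_i$.
The prescribed $P_1,\dots,P_k$ increase, which forces the slots into index order.
Then $P_i$ forces exactly $k-i$ labels after slot $i$, and $P_0$ gives the EPS equation.
\end{proof}

\section{Three Supply Cylinders of Equal Capacity}
Let the three supplies have capacity $1$, and let all demands have a fixed capacity $u$.
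Put
\[
\gamma=\frac1{1+u},\qquad \bg=1-\gamma=u\gamma,\qquad \beta=\gamma^{-2}.
\]
For unit capacities, $\beta=4$.
Fix a GPS$_\beta$ instance and let $S=\sum_jV_j$.
We assume that $k$ is large in terms of $u$, and implied constants depend only on $u$.

\subsection{Construction}
Fix an integer $c$ with $\gamma^{c-2-2/\bg}\le\bg/4$, and set
\begin{gather*}
\mu=\gamma^c,\qquad \eta=\bg^2\mu^k/3,\qquad s=(2c+22)k,\\
h=2\gamma^{-2k},\qquad t=\gamma^{-(c+14)k},\qquad Y_0=\gamma^{-3k}t,\qquad Z_0=\gamma^{-6k}t .
\end{gather*}
Choose a rational $\eps>0$ of polynomial bit length with $\eps(S+T)<\eta$.
The supply pressures $(x,y,z)$ start at $(h,Y_0,Z_0)$.
Table~\ref{tab:demands} lists the $n=k+s$ demands and the updates they are designed to cause.
The clocks will prevent labels from coming too early.
The drains will bound the final pressure of supply~1, which prevents labels from coming too late.

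\begin{table}[ht]
\centering\small
\caption{Demands $(b,q)$ and their intended updates $(x,y,z)\mapsto(x',y',z')$.}
\label{tab:demands}
\begin{tabular}{@{}llllll@{}}
\toprule
Demand & $b$ & $q$ & $x'$ & $y'$ & $z'$\\
\midrule
Label $B_j$, $1\le j\le k$ & $1-\eps V_j$ & $t-(1+\gamma)\eps V_j$ & $\gamma x+\bg b$ & $y-u(q-x')$ & $z$\\
Clock $D_l$, $1\le l\le k$ & $1-\mu^l$ & $Z_l$ & $\gamma x+\bg b$ & $\gamma y+\bg x'$ & $z-u(q-y')$\\
Drain $D_l$, $k<l\le s$ & $h$ & $Z_l$ & $x$ & $\gamma y+\bg h$ & $z-u(q-y')$\\
\bottomrule
\end{tabular}
\end{table}

It remains to define the targets $Z_l$, which do not affect the updates of $(x,y)$.
In the \emph{baseline}, start from $(h,Y_0)$ and alternate a label update with $\eps=0$ and the updates of $D_1,\dots,D_k$.
Let $(X_l^0,Y_l^0)$ be the state after $D_l$, and let $Z_l^0=\gamma Z_{l-1}^0+\bg Y_l^0$ with $Z_0^0=Z_0$.
For $l<k$, set $(Y_l,Z_l)=(Y_l^0,Z_l^0)$.
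With $\theta=\bg\gamma^{2k-1}\eps T$, set
\[
X^*=X_k^0-\theta,\qquad Y_k=Y_k^0+(1+\gamma)\theta,\qquad Z_k=Z_k^0+\gamma(\bg\eps S-\gamma\theta).
\]
These three values are within $1$ of their baseline values.
For $l>k$, set $Y_l=\gamma Y_{l-1}+\bg h$ and $Z_l=\gamma Z_{l-1}+\bg Y_l$.
The whole construction takes polynomial time.

The recursion for $Z_l$ is equivalent to $Z_l=Z_{l-1}-u(Z_l-Y_l)$.
Therefore
\begin{equation}\label{eq:Z}
Z_l=Z_0-u\sum_{j=1}^l(Z_j-Y_j)+O(1),
\end{equation}
with no error term for $l<k$.
For $l\le2k$, the recursions give
\begin{equation}\label{eq:sizes}
t<Y_l\le Y_0,\qquad \gamma^{-k}Y_0-1\le Z_l\le Z_0 .
\end{equation}
For $l\ge k$, we have $h<Y_l<Z_l$ and
\[
Y_l-h=\gamma^{l-k}(Y_k-h),\qquad Z_l-h=\gamma^{l-k}\bigl(Z_k-h+(l-k)\bg(Y_k-h)\bigr).
\]
Hence
\begin{equation}\label{eq:tail}
Y_s+Z_s-2h\le s\gamma^{s-k}Z_0=s\gamma^k\mu^k\le\eta .
\end{equation}

A \emph{short word} is an ordering of the labels and $D_1,\dots,D_{k'}$, for some $k\le k'\le2k$.
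Until a demand fails, every short word follows Table~\ref{tab:demands}.
Indeed, at most $2k$ demands change $x$, so $2\le x\le h$ throughout.
Likewise, $Y_0\ge y\ge\gamma^{2k}Y_0-kut>t$.
Thus labels and clocks equilibrate with supply~1 below their targets, and drains skip it.
Supply~2 completes each label.
By~\eqref{eq:sizes}, each $D_l$ equilibrates with supply~2 below its target.
It is then completed exactly when $z'\ge Z_l$.

\subsection{Canonical Words}
For $\pi\in S_k$, define the \emph{canonical word} $w_\pi=B_{\pi(1)}D_1\cdots B_{\pi(k)}D_k$ and the number
\[
\delta_\pi=\bg\gamma^{2k-1}\eps\Bigl(T-\sum_i\beta^{i-1}V_{\pi(i)}\Bigr).
\]

\begin{lemma}\label{lem:canonical}
The updates along $w_\pi$ lead to the state
\begin{equation}\label{eq:state}
\bigl(X^*+\delta_\pi,\ Y_k-(1+\gamma)\delta_\pi,\ Z_k+\gamma\delta_\pi\bigr),
\end{equation}
and $w_\pi$ succeeds exactly when $\delta_\pi\ge0$.
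If $w_\pi D_{k+1}\cdots D_{2k}$ succeeds, then $\delta_\pi=0$.
If $\delta_\pi=0$, then $w_\pi D_{k+1}\cdots D_s$ succeeds.
The initial supply gas minus the requirements of all demands is $X^*+Y_s+Z_s$.
\end{lemma}
\begin{proof}
Suppose that $(x,y)$ deviates from the baseline by $(\xi,-(1+\gamma)\xi)$ before label $B_j$.
By Table~\ref{tab:demands}, the deviation after this label is $(\xi',-2\xi')$, where $\xi'=\gamma\xi-\bg\eps V_j$.
After the next clock it is $(\gamma\xi',-(1+\gamma)\gamma\xi')$.
By induction, the deviation after $D_l$ is $(\xi_l,-(1+\gamma)\xi_l)$, where
\[
\xi_l=-\gamma\bg\eps\sum_{i\le l}\gamma^{2(l-i)}V_{\pi(i)}\le0 .
\]
So $y\ge Y_l$ after each clock with $l<k$, and these clocks succeed by~\eqref{eq:Z}.
Also $\xi_k=\delta_\pi-\theta$, which gives the first two coordinates of~\eqref{eq:state}.

Relative to the baseline, the labels require $\bg\eps S$ less gas and $D_k$ requires $u(Z_k-Z_k^0)$ more.
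The updates conserve gas, so
\[
z-Z_k=\gamma\xi_k+\bg\eps S-(1+u)(Z_k-Z_k^0)=\gamma\delta_\pi .
\]
This proves~\eqref{eq:state} and the criterion for $w_\pi$.

After $k$ drains, $x-X^*=\delta_\pi$ and $y-Y_{2k}=-\gamma^k(1+\gamma)\delta_\pi$.
By conservation, $z-Z_{2k}=-(1-\gamma^k(1+\gamma))\delta_\pi$.
Success of $D_{2k}$ thus requires $\delta_\pi\le0$, and hence $\delta_\pi=0$.

From the state $(X^*,Y_k,Z_k)$, each drain $D_l$ skips supply~1, equilibrates with supply~2 at $Y_l$, and equilibrates with supply~3 exactly at its target $Z_l$.
This proves the claim for $\delta_\pi=0$.
The last claim follows because the coordinate sum in~\eqref{eq:state} does not depend on $\delta_\pi$.
\end{proof}

\subsection{Excluding Other Orders}
\begin{lemma}\label{lem:normal}
A successful short word either has the form $w_\pi D_{k+1}\cdots D_{k'}$ or ends with $x>X^*+\eta$.
\end{lemma}
\begin{proof}
Let $y_j,z_j$ be the pressures of supplies 2 and 3 just after $D_j$.
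If $J$ is the set of indices of the clocks and drains completed up to and including $D_l$, then
\begin{equation}\label{eq:z}
Z_l\le z_l=Z_0-u\sum_{j\in J}(Z_j-y_j).
\end{equation}
Suppose the $D_l$ are not in index order.
Take the least $l$ such that a larger index precedes $D_l$.
Then $J$ strictly contains $\{1,\dots,l\}$.
By~\eqref{eq:Z} and~\eqref{eq:sizes}, $z_l-Z_l\le u(2k-\gamma^{-k})Y_0+O(1)<0$, contradicting~\eqref{eq:z}.
So they are in index order.

For $l\le k$, let $N_l$ count the labels before $D_l$, and put $n_l=N_l-N_{l-1}$ with $N_0=0$.
A label lowers $y$ by $ut+O(h)$, and a clock maps $y$ to $\gamma y+O(h)$.
Comparison with the baseline gives
\[
y_l-Y_l=-\bg t\sum_{j\le l}\gamma^{l-j}(n_j-1)+O(kh).
\]
Summing these identities and using~\eqref{eq:Z} and~\eqref{eq:z}, we obtain
\begin{equation}\label{eq:count}
\sum_{j\le l}(n_j-1)(1-\gamma^{l-j+1})\le O(k^2h/t)<\bg\qquad(l\le k).
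\end{equation}

If $N_l=l$ for all $l\le k$, the word has the stated form.
Otherwise, let $i$ be least with $N_i\ne i$.
Taking $l=i$ in~\eqref{eq:count} gives $n_i<2$, so $N_i=i-1$.
Taking $l=i+d$ with $d\ge1$ gives $\bg(N_l-i+1)<d+1+\bg$, so $N_l-l\le2d/\bg$.

Each label or clock maps $x-1$ to $\gamma(x-1)+\bg(b-1)$.
Exactly $2k-l-N_l$ of them follow $D_l$.
Hence the final pressure satisfies
\[
x-X_k^0\ge\bg\sum_{l=1}^k\mu^l\gamma^{2k-2l}\bigl(1-\gamma^{l-N_l}\bigr)-\eps S .
\]
The terms with $l<i$ vanish.
With $Q=\mu^i\gamma^{2k-2i}\ge\mu^k$, the term $l=i$ equals $\bg Q$.
The term $l=i+d$ is at least $-Q(\mu\gamma^{-2-2/\bg})^d\ge-Q(\bg/4)^d$.
The sum is therefore at least $2\bg Q/3$.
Thus $x-X^*\ge x-X_k^0\ge2\eta-\eps S>\eta$.
\end{proof}

\begin{lemma}\label{lem:drain}
Every successful word of all $n$ demands ends with $x\le X^*+\eta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:canonical} and~\eqref{eq:tail}, the final supply gas is $X^*+Y_s+Z_s\le X^*+2h+\eta\le4h$.
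It suffices to show that supplies 2 and 3 end at pressure at least $h$.

A fill with target $q$ removes at most $uq$ gas and leaves at least $q$.
So it multiplies the total supply gas by at least $\gamma$.
It also multiplies each supply pressure by at least $\gamma$.
Consider the moment after the last label or clock, and suppose $d$ drains follow.
The gas at this moment is at least $t/2$, so $\gamma^dt/2\le4h$.
Supplies 2 and 3 then have pressure at least
\[
\gamma^{n-d}Y_0\ge\frac{\gamma^nt^2}{8h}=\frac{\gamma^{-5k}}{8h}\ge h .
\]
Drains start at pressure $h$ and cannot bring these supplies below $h$.
\end{proof}

\begin{theorem}\label{thm:three}
Fix $u>0$.
GPS$_{(1+u)^2}$ reduces in polynomial time to THCP with three unit-capacity supplies and $O(k)$ demands of capacity $u$.
\end{theorem}
\begin{proof}
A solution yields a successful word by Lemma~\ref{lem:canonical}.
Conversely, a feasible instance has a successful word by Lemma~\ref{lem:cascade}.
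This word ends with $x\le X^*+\eta$ by Lemma~\ref{lem:drain}.
Delete all $D_l$ with $l>2k$.
The resulting short word succeeds by Lemma~\ref{lem:delete}.
Its final $x$ is the same, because supply~1 is scanned first and drains skip it.
By Lemma~\ref{lem:normal}, it equals $w_\pi D_{k+1}\cdots D_{2k}$ for some $\pi$.
Lemma~\ref{lem:canonical} gives $\delta_\pi=0$.
\end{proof}

The dynamic program of~\cite{swy} stores, for each set of completed demands, the reachable states that are maximal under majorization.
Here one state majorizes another with the same total if both $x$ and $x+y$ are no larger.
The superexponential size of this \emph{frontier} was inferred there from ETH.
It holds unconditionally.

\begin{corollary}
For every sufficiently large even $n$, some instance with three supplies, $n$ demands and unit capacities has a frontier with at least $(n/2)!$ states.
\end{corollary}
\begin{proof}
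Keep only the labels and clocks, so that $n=2k$.
Take $V_j=4^{kj}$, so that the $k!$ sums are distinct by Lemma~\ref{lem:root}, and let $T$ be the largest sum.
All canonical words succeed, with distinct values $\delta_\pi\in[0,\eta)$.
By~\eqref{eq:state}, their final states are pairwise incomparable.
By Lemma~\ref{lem:normal}, no other reachable state majorizes any of them.
\end{proof}

\section{Lower Bounds and an Exact Algorithm}
We say that an input \emph{reduces to size $k$} of a problem if a deterministic algorithm, running in time $2^{O(k)}$ times a polynomial in the input length, lists instances with the following properties.
Each has polynomial length and at most $k$ terms or demands, and some listed instance is a yes-instance exactly when the input is.
Small inputs are decided directly.

For \textsc{Subset Sum}, we consider $N$ items and a target, all nonnegative integers with $O(N)$ bits.
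This restriction is harmless for SSH by standard hashing.
An input longer than $2^N$ is solved by enumeration.
Otherwise, reduce all numbers modulo a random prime below $2^{4N}$ and try the at most $N$ possible quotients.
With high probability this creates no false solution.

\subsection{Power Systems and Registers}
Fix $\beta=a/c>1$ in lowest terms.
Our first tool is a covering lemma in the style of color-coding~\cite{ayz}.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be an abelian group of order $g\ge2$.
In $2^{O(g\log g)}$ time one can compute $2^{O(g)}$ vectors in $\Gamma^g$, called \emph{masks}, such that each $x\in\Gamma^g$ has a mask $\mu$ for which the entries of $x+\mu$ are distinct.
\end{lemma}
\begin{proof}
A random vector works for a given $x$ with probability $g!/g^g\ge e^{-g}$.
A greedy choice therefore covers all $g^g$ vectors within $e^gg\ln g+1$ steps.
\end{proof}

A \emph{power system} of \emph{range} $\rho$ has integer unknowns $e_j$, partitioned into \emph{groups}.
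Each group $A$ has a set $X_A\subseteq\{0,\dots,\rho-1\}$ with $|X_A|=|A|$, and its unknowns must take every value in $X_A$ exactly once.
The unknowns must also satisfy a list of equations $\sum_j\alpha_j\beta^{e_j}=\tau$ with rational coefficients.

\begin{lemma}\label{lem:compile}
A power system with at most $k$ unknowns and range $2\le\rho\le\sqrt k$ reduces to size $O(k)$ of GPS$_\beta$.
\end{lemma}
\begin{proof}
Replace the condition on each group $A$ by the equation $\sum_{j\in A}\beta^{e_j}=\sum_{e\in X_A}\beta^e$.
This is equivalent, even for unrestricted integer exponents.
To see this, repeatedly replace $a$ copies of $\beta^e$ on the left by $c$ copies of $\beta^{e+1}$.
Each step reduces the number of terms.
At the end all multiplicities are below $a$, so the exponents form $X_A$ by Lemma~\ref{lem:root}.
The number of terms is then still $|A|$, so no step was taken.

Add unused unknowns, with intended value $0$, until there are $k_0\le2k$ of them and $\rho$ divides $k_0$.
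Divide them into sets of size $\rho$, numbered from $0$.
For each set, enumerate a mask over $\Z_\rho$, with entries $0\le\mu_j<\rho$.
There are $2^{O(k)}$ choices in total.
For $j$ in set $i$, put $o_j=\mu_j+2\rho i$.
For every solution, some choice makes the numbers $e_j+o_j$ distinct elements of $\{0,\dots,2k_0-1\}$.

Add $k_0$ further unused unknowns with $o_j=0$.
Substitute $e_j=\sigma(j)-o_j$, where $\sigma$ ranges over the bijections onto $\{0,\dots,2k_0-1\}$.
After clearing denominators, every equation has integer coefficients and an integer residual of absolute value below some $\Omega$ of polynomial bit length.
Add the equations with weights $1,\Omega,\Omega^2,\dots$.
By Lemma~\ref{lem:root}, this gives one equivalent equation $\sum_jV_j\beta^{\sigma(j)}=T$.
Adding a constant to every $V_j$ and adjusting $T$ makes the $V_j$ nonnegative.
An instance with $T<0$ is discarded.
\end{proof}

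Next we store $\Theta(\log N)$ bits per unknown.
Let $K=N^{\Theta(1)}$ be an integer with $K\le N^{1/10}$, and put
\[
\omega=\lfloor\log_aK\rfloor,\qquad \Lambda=\beta^{\omega K},\qquad \ell=2\omega K .
\]
Both $\ell$ and $\log\Lambda$ are $\Theta(K\log N)$.
A \emph{register} is a group of $K$ unknowns with value set $\{0,\omega,\dots,(K-1)\omega\}$, together with digits $0\le d_1\le\dots\le d_K<K$.
Its \emph{value} is $s=\sum_jd_j\beta^{e_j}$.
The reduction enumerates the digits, with at most $4^K$ choices per register.
Equations that are linear in register values are then equations of a power system.

\begin{lemma}\label{lem:register}
A register can take every integer value in $[0,\Lambda)$.
Each of its possible values $s$ satisfies $c^{\omega K}s\in\Z$.
If $f_i\in[0,\Lambda)$ are integers and $s_i$ are register values, then
\begin{equation}\label{eq:copy}
\sum_if_i\beta^{\ell i}=\sum_is_i\beta^{\ell i}
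\end{equation}
holds exactly when $s_i=f_i$ for all $i$.
\end{lemma}
\begin{proof}
We use rational base expansions~\cite{afs}.
An integer $s\ge0$ equals $d+\beta^\omega s'$, where $d=s\bmod a^\omega$ is less than $K$ and $s'=c^\omega\lfloor s/a^\omega\rfloor\le s/\beta^\omega$.
If $s<\Lambda$, then $K$ iterations leave remainder zero.
Every register value $s$ makes $c^{\omega K}s$ an integer in $[0,K^2a^{\omega K}]$.
Hence $c^{\omega K}(f_i-s_i)$ is an integer of absolute value below $a^\ell$, and Lemma~\ref{lem:root} applies.
\end{proof}

Let $F(z)=\sum_jC_j(z)z^{y_j}$, where the $C_j$ are fixed integer polynomials and $e_j=\ell y_j$ are unknowns.
Then $F(\beta^\ell)$ is linear in the powers $\beta^{e_j}$.
If the coefficients of $F$ always lie in $[0,\Lambda)$, equation~\eqref{eq:copy} thus \emph{copies} them into registers.

\subsection{Reductions to Geometric Permutation Sum}
\begin{lemma}\label{lem:ss-gps}
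\textsc{Subset Sum} with $N$ items reduces to size $O(N/\log\log N)$ of GPS$_\beta$.
\end{lemma}
\begin{proof}
Take $K=\lfloor N^{1/10}\rfloor$ and $\lambda=\lfloor\frac12\log\Lambda\rfloor$.
Write the items and the target with $J=O(N/\lambda)$ digits in base $2^\lambda$.
Enumerate the carries, with $(N+1)^J=2^{O(N/K)}$ choices.
For each choice, we need a subset whose digits in position $\iota$ have a prescribed sum $T_\iota$, for every $1\le\iota\le J$.

Let $r=\lfloor\frac12\log\log N\rfloor$ and $R=2^r\le\sqrt{\log N}$.
After padding with zero items, divide the items into blocks of size $r$, and the blocks into classes of size $R$.
Number the subsets of each block by $\Z_R$.
Enumerate a mask $(\mu_j)$ over $\Z_R$ for each class, with $2^{O(N/r)}$ choices in total.
Let $A_{\iota j}(y)$ be the sum of the digits in position $\iota$ over subset number $y-\mu_j$ of block $j$.

Give block $j$ an unknown $e_j=\ell y_j$.
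Each class forms a group with value set $\{0,\ell,\dots,(R-1)\ell\}$.
By Lemma~\ref{lem:cover}, every subset of the items is represented for some choice of masks.
Define
\[
F_\iota(z)=\sum_j\Bigl(\sum_{y=0}^{R-1}A_{\iota j}(y)z^{R-1-y}\Bigr)z^{y_j}.
\]
This polynomial has degree below $2R$, and its coefficients lie in $[0,N2^\lambda]\subseteq[0,\Lambda)$.
Its coefficient of $z^{R-1}$ is $\sum_jA_{\iota j}(y_j)$.
Copy $F_\iota$ into $2R$ registers, and require register $R-1$ to equal $T_\iota$.

Some resulting system is solvable exactly when the input is a yes-instance.
Each system has
\[
O(N/r)+2RJK=O(N/r+RN/\log N)=O(N/\log\log N)
\]
unknowns and range $\ell R\le N^{1/3}$.
Apply Lemma~\ref{lem:compile}.
\end{proof}

For 3SAT, one unknown can represent $\Theta(\log N)$ bits.
This needs a more economical way of reading bits from an exponent, which Appendix~\ref{app:sat} constructs.

\begin{lemma}\label{lem:sat-gps}
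3SAT with $N$ clauses reduces to size $O(N/\log N)$ of GPS$_\beta$.
\end{lemma}

\subsection{Reductions to Exact Permutation Sum}
The next lemma restates the digit and tag devices of~\cite[Appendix~A]{swy}.

\begin{lemma}\label{lem:digits}
Let $U_1,\dots,U_k$ be distinct nonnegative integers, and likewise $W_1,\dots,W_h$.
Let $V_1,\dots,V_k$ and $T$ be nonnegative integers.
Solvability of $\sum_iU_iV_{\pi(i)}+\sum_lW_ld_l=T$ with $\pi\in S_k$ and digits $d_l\in\{0,\dots,D-1\}$ is equivalent to a disjunction of at most $(h+1)^D$ EPS instances of size $k+h$, each computable in polynomial time.
\end{lemma}
\begin{proof}
Enumerate the multiset of digits.
Call the $U_i,W_l$ rows, and call the $V_j$ and the digits labels.
Give the $U_i,V_j$ tag $1$ and the other rows and labels tag $2$.
With $H=1+k+4h$, replace each value $w$ of tag $f$ by $Hw+f$.
Use the target $H^2T+H\sum fw+H-1$, where the sum runs over all original rows and labels.
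Modulo $H$, a permutation sum equals the sum of the products of paired tags.
The latter lies in $[0,H-1]$ and equals $H-1$ exactly when all paired tags agree.
In that case the new equation is equivalent to the old one.
The new rows are positive and distinct, so they can be sorted.
\end{proof}

\begin{lemma}\label{lem:eps}
\textsc{Subset Sum} with $N$ items reduces to size $O(N/\sqrt{\log N})$ of EPS.
PKP in dimension $k$ with $q\le k^{O(1)}$ reduces to size $O(k)$ of EPS.
\end{lemma}
\begin{proof}
For \textsc{Subset Sum} with target $T$, let $r=\lceil\sqrt{\log N}\rceil$, $k=\lceil N/r\rceil$ and $D=\lceil\sqrt N\rceil$.
Pad with zeros and index the items as $w_{i,t}$, with $1\le i\le k$ and $0\le t<r$.
Let $Z$ be the least power of $D$ exceeding $T+k^2+\sum w_{i,t}$.
For $x\in\{0,1\}^r$, put
\[
U_i=iZ^r+\sum_tw_{i,t}Z^{r-1-t},\qquad V_x=\sum_tx_tZ^t .
\]
For any patterns $x^1,\dots,x^k$, we have $\sum_iU_iV_{x^i}=\sum_{d<2r}f_dZ^d$ with $0\le f_d<Z$ and $f_{r-1}=\sum_{i,t}w_{i,t}x^i_t$.
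By Lemma~\ref{lem:root}, $f_{r-1}=T$ exactly when some integers $s_d\in[0,Z)$ satisfy
\[
\sum_iU_iV_{x^i}+\sum_{d\ne r-1}s_dZ^d=TZ^{r-1}+\sum_{d\ne r-1}(Z-1)Z^d ,
\]
where $d$ ranges over $0\le d<2r$.
The $s_d$ have $O(rN/\log N)$ base-$D$ digits in total.
Enumerate the at most $(k+1)^{2^r}$ multisets of patterns and apply Lemma~\ref{lem:digits}.
This produces $2^{O(\sqrt N\log N)}$ instances.

For PKP, Gaussian elimination leaves at most $k$ equations.
Lift all entries to $[0,q)$.
Equation $l\ge1$ holds modulo $q$ exactly when $\sum_iA_{li}v_{\pi(i)}+qs_l=b_l+kq^2$ for some integer $s_l\ge0$, and then $s_l\le kq$.
To make the rows distinct, add an equation $0$, namely $\sum_ii\,v_{\pi(i)}+s_0=k^2q$, which always has a solution $s_0\in[0,k^2q]$.
Write each $s_l$ with $O(1)$ digits in base $D=\lceil\sqrt k\rceil$.
Add the equations with weights $Z^l$, where $Z$ exceeds all their coefficients and all possible values of their two sides.
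Lemma~\ref{lem:digits} now gives $2^{O(\sqrt k\log k)}$ instances of size $O(k)$.
\end{proof}

\subsection{The Lower Bounds}
\begin{theorem}\label{thm:main}
Fix hard supply capacities.
\begin{enumerate}
\item[(a)] Fix also a common demand capacity.
\textsc{Subset Sum} with $N$ items reduces to size $O(N/\log\log N)$ of THCP, and 3SAT with $N$ clauses reduces to size $O(N/\log N)$.
Under SSH, there is no $2^{o(n\log\log n)}\poly(L)$-time algorithm.
\item[(b)] Allow arbitrary demand capacities.
\textsc{Subset Sum} reduces to size $O(N/\sqrt{\log N})$ of THCP, and PKP with $q\le k^{O(1)}$ reduces to size $O(k)$.
SSH excludes $2^{o(n\sqrt{\log n})}\poly(L)$ time, and PKH excludes $2^{o(n\log n)}\poly(L)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Hard capacities include two unequal ones or three equal ones.
Give all other supplies pressure $0$.
For (a), scale the capacities and combine Lemmas~\ref{lem:ss-gps} and~\ref{lem:sat-gps} with Theorem~\ref{thm:two} or~\ref{thm:three}.
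For (b), combine Lemma~\ref{lem:eps} with Lemma~\ref{lem:eps-ec} and Theorem~\ref{thm:two}, or with Lemma~\ref{lem:eps-three}.
Running an excluded algorithm on all listed instances would solve \textsc{Subset Sum} in $2^{o(N)}$ time or PKP in $2^{o(k\log k)}$ time.
\end{proof}

\begin{corollary}
Assume SSH, and fix the supply capacities and a common demand capacity.
THCP has a $2^{O(n)}\poly(L)$-time algorithm if and only if there is one supply or there are two supplies of equal capacity.
In particular, three supplies with all capacities equal to one admit no such algorithm.
\end{corollary}
\begin{proof}
The algorithms are~\cite[Theorems~2 and~13]{swy}.
The converse is Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Meeting in the Middle}
Fixed capacities allow a nearly quadratic saving over enumerating orders.
We combine meet-in-the-middle~\cite{hs} with multidimensional divide and conquer~\cite{bentley}.

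\begin{theorem}\label{thm:alg}
For fixed supply capacities and a fixed common demand capacity, THCP is decidable in $n^{n/2+o(n)}\poly(L)$ time.
\end{theorem}
\begin{proof}
Remove demands that start at their targets.
Enumerate the set of the first $\lfloor n/2\rfloor$ demands and, for each of the $n$ positions, the sequence of supplies used there.
There are $2^{O(n)}$ choices.
Simulate every order of the first set, and record the resulting supply state $p$ on success.

Now fix an order of the other demands.
Every transfer except the last of a fill is an equilibration.
It requires the supply pressure to be at least the demand pressure, and the equilibrium to be at most the target.
The last transfer requires the residual supply pressure to be at least the target.
Boundary cases give only empty transfers, which can be omitted.
Each requirement is affine in $p$.
Its linear part does not depend on the order, because all demands have the same capacity.
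The requirements thus read $Ap\ge\mathbf c$, where $A$ has $d\le2mn$ rows and only $\mathbf c$ depends on the order.

It remains to decide whether a red vector $Ap$ dominates a blue vector $\mathbf c$, among $M\le2\lceil n/2\rceil!$ vectors of polynomial bit length.
Split the vectors at the median of the last coordinate, placing blue first among ties.
Recurse on both halves, and recurse without that coordinate on the upper red and lower blue vectors.
After $i$ halvings and $j$ dropped coordinates, the subproblems have total size at most $\binom{i+j}{j}M$.
Since $i=O(n\log n)$ and $j=O(n)$, this is at most $2^{O(n\log\log n)}M$.
\end{proof}

\section{Conclusion}
Under SSH, single-exponential algorithms for hydrogen charging exist only for one supply and for two equal supplies, even when all demands have the same capacity.
With arbitrary demand capacities, PKH gives the exponent $\Theta(n\log n)$ in every other case.

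For three supplies and unit capacities, we have not derived the exponent $\Omega(n\log n)$ from SSH or PKH.
By Theorem~\ref{thm:three}, it would suffice to do so for the single equation $\sum_i4^{i-1}V_{\pi(i)}=T$.
Whether this equation can be solved in $2^{o(k\log k)}$ time, up to polynomial factors in the input length, remains open.

\appendix
\section{From Sparse 3SAT to Geometric Permutation Sum}\label{app:sat}
This appendix proves Lemma~\ref{lem:sat-gps}.
In Lemma~\ref{lem:ss-gps}, reading an $r$-bit block multiplies the number of registers by about $2^r$.
For sparse constraints, we make this overhead constant.

\subsection{Reading Bits from an Exponent}
An \emph{$r$-bit reader} over a field $\F$, with $G$ \emph{ports} and \emph{length} $B$, consists of the following data:
\begin{itemize}
\item maps $y_g\colon\{0,1\}^r\to\Z_{\ge0}$, for $1\le g\le G$;
\item polynomials $\phi_{g,t}\in\F[z]$, for $1\le g\le G$ and $0\le t<r$;
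\item a linear map $\psi$ from the polynomials of degree below $B$ to $\F^{G\times r}$.
\end{itemize}
For all $g,t,x$, we require
\begin{equation}\label{eq:reader}
\deg\bigl(\phi_{g,t}z^{y_g(x)}\bigr)<B,\qquad \psi\bigl(\phi_{g,t}z^{y_g(x)}\bigr)=x_t\,\mathbf e_{g,t},
\end{equation}
where $\mathbf e_{g,t}$ is a unit vector.
It follows that $y_g$ is injective with values below $B$.
Hence $2^r\le B$, and also $Gr\le B$.

The notion resembles the reverse multiplication-friendly embeddings of~\cite{ccxy}, but one factor must be a monomial.
Our doubling step uses the index map of Good's prime-factor Fourier transform~\cite{good}.

\begin{lemma}\label{lem:reader}
For every power of two $r$, there is an $r$-bit reader with $B=O(Gr)$ and $B=2^{O(r)}$.
The numbers $G,B$ do not depend on $\F$, and the reader is computable with $\poly(B)$ field operations.
\end{lemma}
\begin{proof}
For $r=1$, take $G=1$, $B=2$, $y(x)=x$ and $\phi=1$, and let $\psi$ extract the coefficient of $z$.
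We now build a $2r$-bit reader from an $r$-bit reader.

Let $h=CB\lceil\log B\rceil^2$ for a large absolute constant $C$.
Let $p_1<\dots<p_{2h}=P$ be the first $2h$ primes.
Put
\[
\Delta=\sum_i(p_i-1),\qquad \nu_i=\lfloor(p_{2i-1}-1)/B\rfloor,\qquad B'=\Delta+2PB .
\]
The polynomials $\Phi_p=(z^p-1)/(z-1)$ for these primes are pairwise coprime over every field, since $\gcd(z^p-1,z^{p'}-1)=z-1$.
Their product has degree $\Delta$.
For $p'\ne p$, the substitution $z\mapsto z^{p'}$ is an automorphism of $\F[z]/(z^p-1)$ that fixes $\Phi_p$.
It therefore induces an automorphism of $\F[z]/(\Phi_p)$.

The new ports are the triples $(i,\nu,g)$ with $1\le i\le h$ and $0\le\nu<\nu_i$.
For such a port, write $p=p_{2i-1}$ and $p'=p_{2i}$.
For $x=(x^1,x^2)\in\{0,1\}^{2r}$, use the exponent
\[
y'(x)=p'y_g(x^1)+p\,y_g(x^2)<2PB .
\]
For bit $t$ of $x^1$, use the polynomial $\phi'$ of degree below $\Delta$ that is congruent to $z^{p'\nu B}\phi_{g,t}(z^{p'})$ modulo $\Phi_p$, and to zero modulo the other $2h-1$ polynomials.
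For the bits of $x^2$, exchange $p$ and $p'$.

The map $\psi'$ treats each of the $2h$ primes separately.
For a prime $p$ in pair $i$ with partner $p'$, it reduces its argument modulo $\Phi_p$ and inverts the automorphism $z\mapsto z^{p'}$.
It takes the representative of degree below $p-1$ and cuts its first $\nu_iB$ coefficients into $\nu_i$ windows of length $B$.
Finally, it applies $\psi$ to each window.

For the polynomial $\phi'$ above, $\phi'z^{y'(x)}$ has degree below $B'$ and vanishes at all primes other than $p$.
At $p$ it becomes $z^{\nu B}\phi_{g,t}z^{y_g(x^1)}$, which occupies only window $\nu$.
So~\eqref{eq:reader} holds for the bits of $x^1$, and symmetrically for those of $x^2$.

It remains to bound the parameters.
We have $\Delta\ge2h^2$, and Chebyshev's estimate gives $P=O(h\log h)$.
For large $C$, it follows that $\vartheta:=2PB/\Delta\le1/(2\log B)$.
The gaps $p_{2i}-p_{2i-1}$ sum to at most $P$, so
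\[
2B\sum_i\nu_i\ge\Delta-2hB-P\ge(1-\vartheta)\Delta .
\]
Since the new number of ports is $G'=G\sum_i\nu_i$, we obtain
\[
\frac{B'}{2rG'}\le\frac{1+\vartheta}{1-\vartheta}\cdot\frac{B}{rG},\qquad B^2\le B'\le4hP=O(B^2\log^5B).
\]
Let $b_j$ be the logarithm of the length after $j$ doublings.
Then $b_j\ge2^j$, so the product of the factors $(1+\vartheta)/(1-\vartheta)$ converges.
This gives $B=O(Gr)$.
Also $b_{j+1}\le2b_j(1+O(b_j^{-1/2}))$, and the product of these error factors converges as well.
This gives $b_j=O(2^j)$.
Every step is linear algebra in dimension $\poly(B')$.
\end{proof}

\subsection{A Grid of Linear Equations}
By the standard transformation, assume that each clause has three literals, possibly repeated, and that each variable occurs $O(1)$ times.
Let $r$ be the largest power of two whose reader has length $B\le N^{1/10}$, so that $r=\Theta(\log N)$.
Use registers with $K=2^r$.
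Put $E=Gr$ and $\lambda=\lfloor\frac14\log\Lambda\rfloor=\Theta(rK)$.
Find a prime $q$ with $4^\lambda<q\le2\cdot4^\lambda$ by exhaustive search, in $2^{O(\lambda)}$ time.
Take the reader over $\F_q$.

Distribute the variables evenly among $E$ \emph{rows}.
The \emph{signature} of a clause is the triple of rows of its variables.
Distribute the clauses of each signature evenly among $E$ \emph{columns}.
Each occurrence of a variable gets a bit, placed in the cell given by the row of the variable and the column of the clause.
Each clause also gets two bits $\sigma_1,\sigma_2$, placed in the cell of its first occurrence.
A row has $O(N/E)$ occurrences and appears in at most $3E^2$ signatures.
So a cell receives $O(N/E^2+E^2)=O(N/E^2)$ bits.

In each row, require consecutive occurrences of a variable to have equal bits.
In each column, require $l_1+l_2+l_3=1+\sigma_1+\sigma_2$ for each clause, where the $l_i$ are its literal values.
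These equations have a binary solution exactly when the formula is satisfiable.

Every residual has absolute value at most $3$.
Add the equations of a row or column in sets of at most $\lambda$, with weights $1,4,4^2,\dots$.
The combined residual has absolute value below $q$, and it vanishes only if each residual does.
Thus every row and every column is described by $J=O(N/(E\lambda))$ linear equations over $\F_q$ in its own bits.

Let $\kappa=\lfloor\log_K\Lambda\rfloor$, so that $\kappa=\Theta(K)$ and $\kappa\le K$.
Pad all cells with unused bits to a common size $M=O(N/E^2)$ that is divisible by $\kappa K$.

\subsection{The Power System}
Index both the rows and the columns by pairs $(g,t)$, where $g$ is a port and $t\in\Z_r$.
A \emph{block} of \emph{type} $(g,g',d)$, with $d\in\Z_r$, consists of the $i$th bits of the cells $((g,t),(g',t+d))$ for $t\in\Z_r$, for some $i\le M$.
The blocks partition the bits, and there are $O(N/r)$ of them.
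For $x\in\{0,1\}^r$, define the rotation $x^{(d)}$ by $x^{(d)}_t=x_{t-d}$.
A block with value $x$ has bit $x_t$ in row $(g,t)$ and bit $x^{(d)}_t$ in column $(g',t)$.

Divide the blocks of each type into \emph{classes} of $K$ blocks, and these classes into \emph{batches} of $\kappa$ classes.
For each class, enumerate a mask over $\Z_2^r$, and complement the indicated bits in the equations.
There are $2^{O(N/r)}$ choices.
By Lemma~\ref{lem:cover}, we may look only for solutions in which each class takes every value $x$ exactly once.

Block $j$ of type $(g,g',d)$ gets two unknowns,
\[
e_j=\ell\,y_g(x_j)\qquad\text{and}\qquad e'_j=\ell\,y_{g'}\bigl(\tilde x_j^{(d)}\bigr).
\]
Within a class, the $e_j$ form a group with value set $\ell\,y_g(\{0,1\}^r)$, and the $e'_j$ form a group with value set $\ell\,y_{g'}(\{0,1\}^r)$.
The group conditions thus determine $x_j$ and $\tilde x_j$, and each of them runs through $\{0,1\}^r$ within a class.

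\paragraph*{Agreement of the two copies.}
In a batch, give block number $i\in\{0,\dots,K-1\}$ of class number $\nu\in\{0,\dots,\kappa-1\}$ the tag $\tau_j=iK^\nu$.
Introduce $K$ registers $s_x$ for this batch, and require
\[
\sum_j\tau_j\beta^{e_j}=\sum_xs_x\beta^{\ell y_g(x)},\qquad
\sum_j\tau_j\beta^{e'_j}=\sum_xs_x\beta^{\ell y_{g'}(x^{(d)})}.
\]
Exactly one block per class contributes to each coefficient on the left, so these coefficients are below $K^\kappa\le\Lambda$.
By Lemma~\ref{lem:register}, the first equation says that base-$K$ digit $\nu$ of $s_x$ is the number of the block in class $\nu$ with $x_j=x$.
The second equation says the same with $\tilde x_j=x$.
The two equations can therefore be satisfied exactly when $x_j=\tilde x_j$ throughout the batch.
They use $K^2$ unknowns for $\kappa K$ blocks, which is $O(1)$ per block.

\paragraph*{Row and column equations.}
Fix $1\le\iota\le J$, and let $g(j)$ be the first port in the type of block $j$.
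Write equation $\iota$ of row $(g,t)$ as $\sum_{j:\,g(j)=g}\alpha_{j,t}x_{j,t}=b_{g,t}$.
Let $C_j$ be the polynomial $\sum_t\alpha_{j,t}\phi_{g(j),t}$ with coefficients lifted to $[0,q)$, and put
\[
F(z)=\sum_jC_j(z)\,z^{y_{g(j)}(x_j)} .
\]
Its degree is below $B$, and its coefficients lie in $[0,Nq)\subseteq[0,\Lambda)$.
By~\eqref{eq:reader}, coordinate $(g,t)$ of $\psi(F\bmod q)$ is the left side of equation $\iota$ of row $(g,t)$.

Copy $F$ into registers $s_0,\dots,s_{B-1}$.
Lift the entries of $\psi$ and the $b_{g,t}$ to $[0,q)$.
For each $(g,t)$, add a register $s'_{g,t}$ and require
\[
\sum_{i<B}\psi_{(g,t),i}\,s_i=b_{g,t}+q\,s'_{g,t}.
\]
If the row equation holds, the required $s'_{g,t}$ is an integer in $[0,BNq]\subseteq[0,\Lambda)$.
Conversely, $c^{\omega K}s'_{g,t}$ is an integer and $q\nmid c$, so the displayed equation implies the row equation.
Treat the columns in the same way, using the unknowns $e'_j$.

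\paragraph*{Size.}
The row and column equations use $2J(B+E)$ registers.
Since $B=O(E)$ by Lemma~\ref{lem:reader}, this is $O(N/\lambda)$ registers, or $O(N/r)$ unknowns.
Each system thus has $O(N/\log N)$ unknowns, polynomial length, and range $\ell B\le N^{1/3}$.
Masks and register digits give $2^{O(N/\log N)}$ systems.
One of them is solvable exactly when the formula is satisfiable.
Lemma~\ref{lem:compile} completes the proof of Lemma~\ref{lem:sat-gps}. \qed

\end{document}
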